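# Exact online sampling with (1+o(1)) log(1/ε) bits of memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draper and Saad showed how to sample exactly from an online sequence of rational distributions with denominators at most $d$, wasting ε random bits per sample and keeping about $2\log(d/\varepsilon)$ bits of state. Later work removed the dependence on $d$ and proved a lower bound of $\log(1/\varepsilon)$ bits. We give a sampler for arbitrary discrete distributions with $(1+o(1))\log(1/\varepsilon)$ bits of state, which attains the optimal leading constant. Among randomness-recycling samplers, we determine the optimal space up to $O(1)$ bits. For almost every fixed distribution on $k$ outcomes, we show that the optimal space is $(\frac{k+1}{k+3}+o(1))\log(1/\varepsilon)$ bits.

## 1. Introduction

Logarithms are base 2, $H$ is Shannon entropy, and $h$ is binary entropy.

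### Model

A *sampler* has a set of states and an initial state $s_0$. In round $i$ it receives a target distribution $p_i$, tosses fair coins, outputs $X_i$, and moves to a state $s_i$. Formally, each pair (state, target) has a prefix-free set of coin strings with Kraft sum 1, and each string is labelled by an output and a new state.

The sampler is *exact* if, for every fixed target sequence, the outputs are independent with $X_i\sim p_i$. Let $T_n$ be the number of tosses in the first $n$ rounds. The sampler has *loss rate at most ε* if, for every target sequence it accepts,
$$\mathbb E T_n\le\sum_{i\le n}H(p_i)+\varepsilon n+o(n).$$
Its *persistent space* is the logarithm of its number of states. This is the model of [DS1, DS2].

We state upper bounds for fixed target sequences. By conditioning, they extend to targets chosen from past outputs and external randomness, as in [DS1].

### Previous results

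- Knuth and Yao [KY] achieve total loss below 2 bits, and Han and Hoshi [HH] below 3 bits. Their space grows linearly in $n$.

- The main theorem of Draper and Saad [DS1] treats rational targets with denominator at most $d$. It gives the pointwise bound
$$\mathbb E[T_n\mid X_{\le n}=x_{\le n}]<\sum_{i\le n}\log\frac1{p_i(x_i)}+\varepsilon n+W_{d,\varepsilon},\qquad W_{d,\varepsilon}\sim\log(d/\varepsilon),$$
with $2W_{d,\varepsilon}$ persistent bits and $O(W_{d,\varepsilon})$ temporary bits.

- Draper, Harris and Saad [DHS] allow real probabilities and countable supports. They obtain loss rate ε with $O(\log(1/\varepsilon))$ persistent bits. Their state is again a pair of integers, each of roughly $\log(1/\varepsilon)$ bits. They also obtain total loss $O(\log n)$ with $O(\log n)$ persistent bits.

- Draper and Saad [DS2] prove that an exact sampler with loss rate at most ε needs at least $1/\varepsilon$ states if it accepts Bernoulli$(1/(2^m+1))$ for infinitely many $m$. For almost every single distribution on $k$ outcomes, they prove a lower bound of $(\frac1{k+1}-o(1))\log(1/\varepsilon)$ bits.

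### New results

**Theorem 1.** For every integer $W\ge1$ there is an exact sampler for all distributions on $\mathbb N$, with $(W+2)2^{W-1}$ states, such that
$$\mathbb E[T_n\mid X_{\le n}=x_{\le n}]\le\sum_{i\le n}\log\frac1{p_i(x_i)}+\frac{W+6}{2^W}\,n+2$$
for all $n$, all targets, and all outputs of positive probability. On rational targets with denominator at most $d$, it uses $O(W+\log d)$ temporary bits in the worst case.

Thus $\log(1/\varepsilon)+2\log\log(1/\varepsilon)+O(1)$ persistent bits suffice. By [DS2], the leading constant 1 is optimal. The additive term also drops from $W_{d,\varepsilon}$ to 2.

For example, with $W=58$ the state fits in one 64-bit word, and the loss rate is at most $2^{-52}$ for all targets. The guarantee in [DS1] with two such words is $2\cdot10^{-8}$, for $d<2^{32}$.

**Corollary 1.** For every $\gamma>0$ there is an exact sampler with
$$\mathbb E[T_n\mid X_{\le n}=x_{\le n}]\le\sum_{i\le n}\log\frac1{p_i(x_i)}+2+\gamma\qquad\text{for all }n.$$
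Its state after round $n$, including a round counter, has at most $(2+o(1))\log n$ bits.

This replaces the $O(\log n)$ total loss of [DHS] by a constant.

For expected loss we can determine the second-order term within a natural class. Call a sampler a *recycler* if its states are partitioned into classes such that:

- $\{s_0\}$ is a class, and each class $M$ carries a distribution $\mu_M$ of full support.
- If a round with target $p$ starts from a state drawn from $\mu_M$, then $X\sim p$. Moreover, given $X$ and the new class $M'$, the new state has law $\mu_{M'}$.

This is the recycling contract of [DS1], with arbitrary laws in place of uniform ones. The sampler of Theorem 1 is a recycler.

**Theorem 2.**

(a) For every $N\ge22$ there is an exact recycler for all finitely supported distributions, with $N+1$ states, such that
$$\mathbb ET_n\le\sum_{i\le n}H(p_i)+\frac{22\log(2N)}N\,n+\log N+2.$$

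(b) Every recycler with $S$ states that accepts all rational Bernoulli distributions has loss rate at least $\log(24S)/(48S)$.

Hence the optimal persistent space of a recycler is $\log(1/\varepsilon)+\log\log(1/\varepsilon)+O(1)$.

Finally, let $S_p(\varepsilon)$ be the least number of states of any exact sampler for the single target $p$ with loss rate at most ε.

**Theorem 3.** Let $k\ge2$. For Lebesgue-almost every distribution $p$ on $k$ outcomes,
$$\log S_p(\varepsilon)=\Big(\frac{k+1}{k+3}+o(1)\Big)\log\frac1\varepsilon\qquad(\varepsilon\to0).$$

This raises the constant $1/(k+1)$ of [DS2] to its true value. For a typical biased coin the constant is $3/5$, where the previous lower bound was $1/3$.

## 2. Two classical tools

For $a>0$, write $a=\sum_{\ell\in D(a)}2^\ell$ in binary, using the terminating expansion when there is one. Put
$$\nu(a)=\sum_{\ell\in D(a)}\frac{2^\ell}a\log\frac a{2^\ell}.$$

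Then $\nu(a)\le2$ [KY]. Indeed, list the probabilities $2^\ell/a$ as $\pi_1>\pi_2>\cdots$. Each is at least the sum of the later ones, so $\sum_{j>i}\pi_j\le2^{-i}$. Gibbs' inequality gives $\nu(a)\le\sum_i i\pi_i\le2$.

A *block* is an interval whose length, or *size*, is a power of two. To *descend* in a block is to choose halves repeatedly by coin tosses. The following lemma is the Kraft–Chaitin allocation rule [Ch].

**Lemma 1.** Suppose finitely many free blocks have distinct sizes, with total at least $2^\ell$. Then we can allocate a dyadic sub-block of size $2^\ell$ so that the remaining free space again consists of finitely many blocks of distinct sizes.

*Proof.* The free blocks smaller than $2^\ell$ total less than $2^\ell$. So there is a smallest free block of size $2^m\ge2^\ell$. Cut the requested piece from it. The rest splits into blocks of sizes $2^\ell,\dots,2^{m-1}$, and by minimality none of these sizes was already free. ∎

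Consequently, let $M$ be a positive integer, and take one block of size $2^J$ for each $J\in D(M)$. Any countable family of *pieces*, with power-of-two sizes totalling $M$, can be packed into these blocks. The pieces fill the blocks up to measure zero, so a descent reaches a piece almost surely.

Taking $M=1$, and the binary digits of probabilities $q(x)$ as pieces, gives the *Knuth–Yao draw* from $q$. Given the outcome $x$, its coin string has entropy $\nu(q(x))\le2$ and expected length
$$\log(1/q(x))+\nu(q(x))\le\log(1/q(x))+2.\tag{1}$$

## 3. The rounded Knuth–Yao sampler

The sampler of [DS1] stores a bound $M$ and a uniform integer $Z<M$. We store only $M$ and the block of its binary expansion that contains $Z$. The other bits of $Z$ are coins that have not yet been tossed. With $M$ kept exactly, this is the online refinement of [KY]. We round $M$ down and repair the rounding error exactly.

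### Construction

Let $\Gamma$ be a set of integers in $[2^W,2^{W+1})$ containing $2^W$. Put
$$\widetilde\Gamma=\{2^uM:u\in\mathbb Z,\ M\in\Gamma\},$$
and let $\lfloor a\rfloor_\Gamma$ be the largest element of $\widetilde\Gamma$ not exceeding $a$.

The states are the pairs $(M,J)$ with $M\in\Gamma$ and $J\in D(M)$. The initial state is $(2^W,W)$. Define $\mu_M(J)=2^J/M$.

Given $M$ and a target $p$, write, for each $x$ in the support,
$$\lfloor Mp(x)\rfloor_\Gamma=2^{-t_x}M_x\quad(M_x\in\Gamma),\qquad R_x=Mp(x)-2^{-t_x}M_x,\qquad \eta_x=\frac{R_x}{Mp(x)}<\frac12.$$
Create two kinds of pieces:

- a *regular* piece $(x,j)$ of size $2^{j-t_x}$ for each $j\in D(M_x)$;
- a *spare* piece for $x$ of size $2^\ell$ for each $\ell\in D(R_x)$, with none if $R_x=0$.

Their total size is $M$. Fix any packing into the blocks of $M$ that depends only on $(M,p)$.

In state $(M,J)$, descend in block $J$ until reaching a piece.

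- At a regular piece $(x,j)$, output $x$ and move to $(M_x,j)$.
- At a spare piece for $x$, make a Knuth–Yao draw $j\sim\mu_{M_x}$, output $x$, and move to $(M_x,j)$.

The value $M_i$ after round $i$ and the rounding error $\eta_i$ of that round are determined by $p_{\le i}$ and $x_{\le i}$.

Put $g(\eta)=h(\eta)+4\eta$. This function is concave and increasing on $[0,1/2]$.

**Proposition 1.** This sampler is exact, and
$$\mathbb E[T_n\mid X_{\le n}=x_{\le n}]\le\sum_{i\le n}\log\frac1{p_i(x_i)}+\sum_{i\le n}g(\eta_i)+2.$$

*Proof.* Consider one round with $J\sim\mu_M$. A piece of size $2^\ell$ lying in block $J$ is reached after $J-\ell$ tosses. Its overall probability is $(2^J/M)2^{\ell-J}=2^\ell/M$. Therefore
$$\Pr(x,j)=\frac{2^{j-t_x}}M+\frac{R_x}M\cdot\frac{2^j}{M_x}=p(x)\,\mu_{M_x}(j).\tag{2}$$
By induction, the sampler is exact, and $J_i$ has law $\mu_{M_i}$ given $X_{\le i}$. Equation (2) also shows that, given $(x,j)$, the piece was spare with probability $\eta_x$.

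Let $V$ be the number of tosses in the round, and define
$$\Lambda=V+\log\frac1{\mu_M(J)}-\log\frac1{p(x)}-\log\frac1{\mu_{M_x}(j)}.$$
We have $V=J-\ell+C$, where $C$ counts the tosses in the extra draw. Thus
$$\Lambda=\log\frac{Mp(x)}{2^\ell}+C-\log\frac1{\mu_{M_x}(j)}.$$

At a regular piece, $C=0$ and $\ell=j-t_x$, so $\Lambda=\log\frac1{1-\eta_x}$. At a spare piece,
$$\Lambda=\log\frac1{\eta_x}+\log\frac{R_x}{2^\ell}+\Big(C-\log\frac1{\mu_{M_x}(j)}\Big).$$
Given $(x,j)$ and that the piece is spare, the second term has mean $\nu(R_x)\le2$. The third has mean at most 2 by (1). Combining the two cases,
$$\mathbb E[\Lambda\mid x,j]\le g(\eta_x).$$

Given $(X_{\le i},J_i)$, the later outputs are independent of $\Lambda_i$, because they depend only on the state and on fresh coins. Hence $\mathbb E[\Lambda_i\mid X_{\le n}]\le g(\eta_i)$ for $i\le n$.

Finally, telescoping gives
$$T_n-\sum_{i\le n}\log\frac1{p_i(X_i)}=\sum_{i\le n}\Lambda_i+\log\frac1{\mu_{M_n}(J_n)}.$$
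The last term has conditional mean $\nu(M_n)\le2$. ∎

### Proof of Theorem 1

Let $\Gamma$ contain all integers in $[2^W,2^{W+1})$. The number of states is
$$\sum_{M\in\Gamma}|D(M)|=2^W+W2^{W-1}.$$
Since $R_x<2^{-t_x}$ and $Mp(x)\ge2^{W-t_x}$, we have $\eta_x<2^{-W}$. The inequality $h(\eta)\le\eta\log(e/\eta)$ gives $g(\eta_x)\le(W+6)2^{-W}$. Proposition 1 now gives the entropy bound.

It remains to bound the temporary space when $p(x)=a_x/A$ with $A\le d$. For this $\Gamma$, the pieces for $x$ are exactly the binary digits of $Mp(x)$. The digit $2^\ell$ is regular precisely when $\ell+t_x\ge0$.

We pack level by level, for $\ell=W,W-1,\dots$. Let $c_\ell$ count the $x$ with $\ell\in D(Mp(x))$. At level $\ell$, list the halves of the unassigned blocks from level $\ell+1$, followed by block $\ell$ of $M$ if it exists. Assign the first $c_\ell$ entries to the pieces of size $2^\ell$, in order of $x$.

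If the list has length $b_\ell$, induction gives
$$b_\ell-c_\ell=\lfloor M/2^\ell\rfloor-\sum_x\lfloor Mp(x)/2^\ell\rfloor\in[0,d).$$
So the packing is valid. The descent is the following loop.

1. Set $\ell=J$ and $r=b_J-1$.
2. While $r\ge c_\ell$, replace $r$ by $2(r-c_\ell)+\text{coin}$ and decrease $\ell$ by one.
3. Select the $(r+1)$-st outcome having digit $2^\ell$.

To compute digits, maintain $u=2^{W-\ell}\bmod 2^{W+1}A$. Then $\ell\in D(Mp(x))$ exactly when
$$(Ma_xu\bmod2^{W+1}A)\ge2^WA.$$

Since $2^{t_x}<2d$, all pieces with $\ell<-\log(2d)$ are spare. Beyond that level we keep $u$ but need not store $\ell$. The extra draw uses the same loop, with one unit block and denominator $M_x$. So we store a constant number of integers, each of $O(W+\log d)$ bits. ∎

### Proof of Corollary 1

The proof of Proposition 1 is unchanged if $\Gamma$ varies with the round. In round $i$, use the full set with
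$$W_i=\lceil\log(i+1)+3\log\log(i+1)\rceil+c.$$
Then $\sum_i(W_i+6)2^{-W_i}=O(c2^{-c})$, which is at most γ for a large constant $c$. The state $(n,M_n,J_n)$ occupies $2\log n+O_\gamma(\log\log n)$ bits. ∎

### Approximation oracles

In [DHS], probabilities are available only through rational approximations, from which binary digits cannot be computed. Our construction adapts to that model with the same states and loss rate at most $3(W+6)2^{-W}$.

Dovetail over $x$. Once $p(x)>0$ is certified, compute $t_x$ and $M_x\in\Gamma$ such that $y=2^{t_x}Mp(x)$ satisfies $0\le y-M_x<2$. Compute nondecreasing lower approximations to $y-M_x$, starting from 0, where the $i$-th is a multiple of $2^{-i}$ with error below $2^{1-i}$. This writes $y-M_x$ as a sum with at most three terms $2^{-i}$ for each $i\ge1$. Use these terms, scaled by $2^{-t_x}$, as spare pieces.

Lemma 1 packs the pieces as they appear, and we toss a coin only when the current block is split. Equation (2) still holds, and the formula for Λ gives
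$$\mathbb E[\Lambda\mid x,j]\le\log\frac y{M_x}+3\sum_{i\ge1}2^{-i-W}(W+3+i)\le3(W+6)2^{-W}.$$

## 4. The optimal recycler

### Proof of Theorem 2(a)

The non-initial states are $z\in\{N,\dots,2N-1\}$. They form one class, with law
$$\mu(z)=\frac1{cz},\qquad c=\sum_{z=N}^{2N-1}\frac1z\ge\ln2.$$
This law is suggested by Duda's asymmetric numeral systems [Du], where it holds approximately. We maintain it exactly.

The initial state makes a Knuth–Yao draw of $Z\sim\mu$, at expected cost at most $\log N+2$, and then acts as state $Z$. It suffices to construct a round that turns $Z\sim\mu$ into $(X,Z')\sim p\otimes\mu$. The state is then independent of all past outputs, which gives exactness and the recycler property.

**Items.** For each pair $(x,z')$ with $p(x)>0$, choose the integer $j\ge0$ such that
$$y=\frac{z'}{2^jp(x)}\in[N,2N).$$
Call the pair an *item* of size $2^{-j}$ and position $y$.

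*Claim.* For $N\le a\le b\le2N$, the items with positions in $[a,b)$ have total size within 3 of $b-a$.

Fix $x$, and choose $j$ with $q=2^jp(x)\in(1/2,1]$.

- The items with $z'<2qN$ have size $2^{-j}$. Their positions are all the multiples of $1/q$ in $[N/q,2N)$.
- The other items have size $2^{-j-1}$. Their positions are all the multiples of $1/(2q)$ in $[N,N/q)$.

In both progressions, size divided by spacing equals $p(x)$. So $x$ contributes $p(x)(b-a)$, up to an error of at most $2^{-j}+2^{-j-1}\le3p(x)$. Summing over $x$ proves the claim.

**Packing.** Give each state a unit block. Pack the items with positions below $2N-4$, in decreasing order of position, using Lemma 1. Open the blocks of states $2N-1,2N-2,\dots$ in turn, opening a new one only when the free total is smaller than the current item. At that moment all free blocks have size below 1, so the sizes remain distinct. After packing total size $w$, exactly $\lceil w\rceil$ blocks have been opened.

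When an item at position $y$ has just been packed, the claim gives $w\le2N-y-1$. Fewer than $2N-y$ blocks are open, so the item lies in the block of a state $z>y$.

In state $z$, descend in its block. On reaching item $(x,z')$, output $x$ and move to $z'$. When $Z\sim\mu$, this item has probability
$$\frac{2^{-j}}{cz}<\frac{2^{-j}}{cy}=p(x)\mu(z').$$
So every pair, packed or not, has a positive deficit relative to $p\otimes\mu$.

On reaching a free block, *escape*: make a Knuth–Yao draw of $(x,z')$ with probabilities proportional to the deficits. The deficits sum to the escape probability λ, so $(X,Z')\sim p\otimes\mu$ exactly.

By the claim, the packed items total at least $N-7$. The free blocks therefore total at most 7, and
$$\lambda\le\frac7{cN}\le\frac{11}N\le\frac12.$$

**Cost.** Let $E$ consist of $Z$ and the string of $V$ coins tossed in the round. Then $H(E)=H(\mu)+\mathbb EV$. The pair $(X,Z')$ is a function of $E$ with entropy $H(p)+H(\mu)$. Hence
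$$\mathbb EV-H(p)=H(E\mid X,Z').$$

Without an escape, $(X,Z')$ determines $E$. With an escape, we must also specify $Z$, the free block reached, and the coins of the extra draw. By Section 2, these have conditional entropies at most $\log N$, 2 and 2. Therefore
$$\mathbb EV-H(p)\le h(\lambda)+\lambda(\log N+4)\le\frac{22\log(2N)}N.\qquad∎$$

### Proof of Theorem 2(b)

We first record an entropy inequality. If $Y$ has mass function π and $0<\delta\le1/2$, then
$$H(Y)\ge\delta\log(1/\delta)\,\Pr\big(\pi(Y)\le1-\delta\big).\tag{3}$$
If $\max\pi\le1/2$, then $H(Y)\ge1$. If $1/2<\max\pi\le1-\delta$, then $H(Y)\ge h(\max\pi)\ge h(\delta)$. Otherwise, every value counted on the right has probability below δ, and so has surprisal above $\log(1/\delta)$. Each case gives (3).

Write $w(s)=\mu_M(s)$, where $M$ is the class of $s$. By induction, the state before any round has law $\mu_M$ given its class $M$. Condition on that class.

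Let $E$ consist of the current state $s$ and the $V$ coins tossed. Suppose it yields output $x$ and state $s'$ in class $M'$. The recycler property gives
$$w(s)2^{-V}=p(x)\Pr(M'\mid x)\,w(s')\Pr(E\mid x,s').$$
Consequently,
$$\Lambda:=V+\log\frac{p(x)w(s')}{w(s)}=\log\frac1{\Pr(M'\mid x)}+\log\frac1{\Pr(E\mid x,s')}\ge0.\tag{4}$$
Since $w(s_0)=1$, telescoping gives $\sum_{i\le n}\mathbb E\Lambda_i\le\mathbb ET_n-\sum_{i\le n}H(p_i)$.

Put $\gamma=1/(6S)$. Call $\theta\in[1/3,2/3]$ *good for $s$* if the fractional part of $\log(qw(s')/w(s))$ is at least γ for every state $s'$ and both $q\in\{\theta,1-\theta\}$.

As θ varies, $\log q$ traverses an interval of length 1, and $|d\theta/d\log q|\le\frac23\ln2$. So the bad values form a finite union of intervals, occupying at most a fraction $2S\cdot2\gamma\ln2<1/2$ of $[1/3,2/3]$. On a sufficiently fine rational grid, at least half the points are therefore good for each $s$.

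By averaging, we can choose rational numbers $\theta_1,\theta_2,\dots$ successively so that $\theta_i$ is good for $s_{i-1}$ with probability at least $1/2$. Use the fixed targets Bernoulli$(\theta_i)$.

When $\theta_i$ is good, $\Lambda_i\ge\gamma$, because $\Lambda_i\ge0$ and $V$ is an integer. One of the two conditional probabilities in (4) is then at most $2^{-\gamma/2}\le1-\gamma/4$.

By (4), $\mathbb E\Lambda_i$ is a sum of two conditional entropies. Apply (3) to each, with $\delta=\gamma/4=1/(24S)$. This yields
$$\mathbb E\Lambda_i\ge\tfrac12\delta\log(1/\delta)=\frac{\log(24S)}{48S}.\qquad∎$$

In particular, loss rate ε forces $S\ge1/(48\varepsilon)$. Substituting this back gives $S\ge\log(1/(2\varepsilon))/(48\varepsilon)$, which matches part (a) up to a constant factor.

## 5. A fixed distribution

Let $p=(p_1,\dots,p_k)$ have positive entries. In this section subscripts on $p$ denote coordinates. Put
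$$\alpha_x=\log(1/p_x),\qquad\kappa=\frac{k+1}2,\qquad\sigma(v)=\sum_xv_x.$$
The constant in Theorem 3 is $\kappa/(\kappa+1)$. Write $\|\theta\|$ for the distance from θ to the nearest integer.

For $r\ge1$, define
$$A_r=\{v\in\mathbb R^k:\ |\sigma(v)|\le r,\ \ |v-\sigma(v)p|_\infty\le\sqrt r\},\qquad B_r=A_r\cap\mathbb Z^k.$$
The set $A_r$ is a symmetric convex body with volume proportional to $r^\kappa$. We also have
$$|B_r|=O(r^\kappa),\qquad B_r\pm B_r\subseteq B_{4r},\qquad\lambda A_r\subseteq A_{\lambda^2r}\quad(\lambda\ge1).$$

These sets contain the typical count vectors. Fix $\gamma\in(0,1)$, and let $c$ be the vector of outcome counts in at most $2r^{1-\gamma}$ independent samples from $p$. For large $r$, Hoeffding's inequality gives
$$\Pr(c\notin B_r)\le2k\exp(-r^\gamma).\tag{5}$$

### 5.1 Diophantine preliminaries

Call $p$ *generic* if, for every $\gamma>0$ and all sufficiently large $r$,
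$$\|v\cdot\alpha\|\ge r^{-\kappa-\gamma}\qquad\text{for all }v\in B_r\setminus\{0\}.\tag{6}$$

We use the following special case of a theorem of Bernik, Kleinbock and Margulis [BKM, Theorem 1.4].

> Let $f=(f_1,\dots,f_k)$ be real analytic on a connected open subset of Euclidean space, with $1,f_1,\dots,f_k$ linearly independent. Each point lies in an open ball $U$ for which there are constants $C,c>0$ with the following property. Suppose $\delta>0$, $K,Q\ge1$ and $\delta KQ^{k-1}\le1$. Then the set of $p\in U$ admitting a nonzero $v\in\mathbb Z^k$ with
> $$\|v\cdot f(p)\|<\delta,\qquad|\nabla(v\cdot f)(p)|_\infty<K,\qquad|v|_\infty<Q$$
> has measure at most $C(\delta KQ^{k-1})^c$.

**Lemma 2.** Almost every $p$ is generic.

*Proof.* Use coordinates $p_1,\dots,p_{k-1}$ on the open simplex. The functions $1,\alpha_1,\dots,\alpha_k$ are analytic. They are linearly independent, as one sees by sending one $p_x$ at a time to zero.

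Work in a ball $U$ as in the cited theorem, small enough that all $p_x\ge2m$ on $U$ for some $m>0$. Countably many such balls cover the open simplex.

Fix $\gamma>0$. Put $\delta=r^{-\kappa-\gamma}$ and $f_v(p)=v\cdot\alpha(p)$. We show that (6) fails on a subset of $U$ of measure $O(r^{-c'})$, for some $c'>0$. The lemma then follows from Borel–Cantelli along $r=2^i$, since $B_r$ increases with $r$ and γ is arbitrary.

For $v\in B_r$, writing $\sigma=\sigma(v)$, we have
$$\partial_if_v(p)=-\frac1{\ln2}\Big(\frac{v_i-\sigma p_i}{p_i}-\frac{v_k-\sigma p_k}{p_k}\Big)=O(\sqrt r).$$
So we may take $K=O(\sqrt r)$.

*Case $k=2$.* Take $Q=3r$. Then $\delta KQ=O(r^{-\gamma})$, and the cited theorem gives the required bound.

*Case $k\ge3$, vectors with $|\sigma|\le\sqrt r/m$.* Take $Q=O(\sqrt r)$. Then $\delta KQ^{k-1}=O(r^{-1/2})$, and the cited theorem applies again.

*Case $k\ge3$, remaining vectors.* By symmetry, assume $\sqrt r/m<\sigma\le r$. If $v\in B_r$ for some $p\in U$, then $q=v/\sigma$ is a probability vector with all entries at least $m$. Every such $p$ lies in the convex subset of the simplex given by
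$$\min_xp_x\ge m,\qquad|p-q|_\infty\le\sqrt r/\sigma.$$
This set contains $q$. The gradient of $f_v=-\sigma\sum_xq_x\log p_x$ vanishes at $q$. Throughout the set, the eigenvalues of its Hessian are $\Theta(\sigma)$.

Use polar coordinates about $q$, with radius $\rho\le\rho_0=\sqrt{kr}/\sigma$. Along each ray, $f_v$ has derivative $\Omega(\sigma\rho)$ and total increase $O(r/\sigma)$. Since $r/\sigma\ge1$, the values in its range that are within δ of an integer have total length $O(\delta r/\sigma)$. Changing variables from ρ to $f_v$, and using $k\ge3$, we get
$$\int\mathbf 1_{\|f_v\|<\delta}\,\rho^{k-2}\,d\rho\le\rho_0^{k-3}\int\mathbf 1_{\|f_v\|<\delta}\,\rho\,d\rho=O\Big(\rho_0^{k-3}\frac{\delta r}{\sigma^2}\Big)=O(\delta\rho_0^{k-1}).$$

There are $O(\sigma^{k-1})$ nonnegative integer vectors with sum σ. Together they exclude measure $O(\delta r^{(k-1)/2})$. Summing over $\sigma\le r$ gives $O(\delta r^\kappa)=O(r^{-\gamma})$. ∎

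The next lemma is a standard transference argument.

**Lemma 3.** Let $p$ be generic and $\gamma>0$. For all large $r$ and every real θ, there are $v\in B_r$ and $u\in\mathbb Z$ with
$$|u-v\cdot\alpha-\theta|\le r^{-\kappa+\gamma}.$$

*Proof.* The symmetric convex body
$$C_s=\{(v,u)\in\mathbb R^{k+1}:\ v\in A_s,\ |u-v\cdot\alpha|\le s^{-\kappa}\}$$
has volume independent of $s$. Let $\lambda_1\le\dots\le\lambda_{k+1}$ be its successive minima for the lattice $\mathbb Z^{k+1}$.

Fix $\beta>0$. A nonzero integer point of $s^{-\beta}C_s$ would have $v\in B_s\setminus\{0\}$ and $\|v\cdot\alpha\|\le s^{-\kappa-\beta}$. Genericity excludes this for large $s$. Hence $\lambda_1\ge s^{-o(1)}$.

Minkowski's second theorem states that $\lambda_1\cdots\lambda_{k+1}\operatorname{vol}(C_s)\le2^{k+1}$. It follows that $\lambda_{k+1}\le s^{o(1)}$.

Express $(0,\theta)$ in terms of $k+1$ independent integer vectors from $\lambda_{k+1}C_s$, and round the coefficients. This gives an integer point $(v,u)$ with $(v,u-\theta)\in\lambda C_s$, where $1\le\lambda\le s^{o(1)}$ uniformly in θ. Thus $v\in B_{\lambda^2s}$, and the error is at most $\lambda s^{-\kappa}$. Take $s=r^{1-\beta}$ with β sufficiently small. ∎

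### 5.2 Upper bound in Theorem 3

We choose Γ so that appreciable rounding is needed only about once every $r$ rounds.

Let $p$ be generic, fix $\gamma\in(0,1/2)$, and let $r$ be large. Put
$$n=\lfloor r^{1-\gamma}\rfloor,\qquad W=\lceil(\kappa+2)\log r\rceil,\qquad\tau=2^{1-W},\qquad\alpha'_x=\alpha_x+\tau.$$
Let $G(\theta)$ be $2^\theta$ rounded down to $W+1$ significant binary digits. Then $2^{\theta-\tau}\le G(\theta)\le2^\theta$, so
$$G(\theta-\alpha'_x)\le G(\theta)\,p_x.\tag{7}$$

Use the sampler of Section 3 with
$$\widetilde\Gamma=\{G(u-v\cdot\alpha'):\ u\in\mathbb Z,\ v\in B_{4r}\},\qquad\Gamma=\widetilde\Gamma\cap[2^W,2^{W+1}).$$
Since $G(\theta+1)=2G(\theta)$, each $v$ contributes one element of Γ, and $v=0$ contributes $2^W$. The sampler has $O(r^\kappa\log r)$ states.

Define $Y_0=2^W$ and $Y_i=\lfloor Y_{i-1}p_{X_i}\rfloor_\Gamma$. Then $Y_i/M_i$ is a power of two, and
$$1-\eta_i=\frac{Y_i}{Y_{i-1}p_{X_i}}.$$

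Consider rounds $t+1,\dots,t+n$. Apply Lemma 3 to $\log Y_t-2r^{-\kappa+\gamma}$. Since $|v\cdot(\alpha'-\alpha)|\le\tau r\le r^{-\kappa}$ on $B_r$, we obtain $v\in B_r$ and $u\in\mathbb Z$ such that $\theta_0=u-v\cdot\alpha'$ satisfies
$$0\le\log Y_t-\theta_0\le4r^{-\kappa+\gamma}.$$

Let $c_j$ be the count vector of $X_{t+1},\dots,X_{t+j}$. Suppose $c_j\in B_r$ for all $j\le n$. Then $v+c_j\in B_{4r}$, so $G(\theta_0-c_j\cdot\alpha')\in\widetilde\Gamma$. The sampler always rounds to the largest admissible element. So (7) and induction give
$$Y_{t+j}\ge G(\theta_0-c_j\cdot\alpha')\qquad(0\le j\le n).$$
Consequently,
$$\sum_{i=t+1}^{t+n}\eta_i\le\sum_{i=t+1}^{t+n}\log\frac1{1-\eta_i}=\log\frac{Y_t}{Y_{t+n}}-c_n\cdot\alpha\le4r^{-\kappa+\gamma}+(n+1)\tau.$$

By (5), the supposition fails with probability at most $2kn\exp(-r^\gamma)$, and in that case $\sum\eta_i\le n$. So the average of $\mathbb E\eta_i$ over any $n$ consecutive rounds is $O(r^{-\kappa-1+2\gamma})$.

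By Proposition 1 and the concavity of $g$, the loss rate is $O(r^{-\kappa-1+2\gamma}\log r)$. Choose $r=\varepsilon^{-1/(\kappa+1-3\gamma)}$, which makes this at most ε for small ε. Since γ is arbitrary,
$$\limsup_{\varepsilon\to0}\frac{\log S_p(\varepsilon)}{\log(1/\varepsilon)}\le\frac\kappa{\kappa+1}.$$

### 5.3 Lower bound in Theorem 3

Let $p$ be generic. Consider any exact sampler for $p$ with $S$ states, all reachable, and loss rate at most ε.

We use a state information content, as introduced in [DS2]. Let $\varphi(s)$ be the infimum of
$$(\text{number of tosses})-\sum_i\alpha_{x_i}$$
over finite runs from $s_0$ to $s$. By exactness, a run is no more likely than its output sequence. Thus $\varphi\ge0$ and $\varphi(s_0)=0$.

Extending a run by one round shows that
$$\Lambda_i:=\varphi(s_{i-1})+(T_i-T_{i-1})-\alpha_{X_i}-\varphi(s_i)\ge0.$$
Telescoping gives
$$\sum_{i\le m}\mathbb E\Lambda_i\le\varepsilon m+o(m).\tag{8}$$

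Fix $\gamma\in(0,1)$ and a positive integer $L$. For small ε, put
$$r=\varepsilon^{-1/(\kappa+1+\gamma)},\qquad n=\lfloor r^{1-\gamma}\rfloor,\qquad\delta=8Ln\varepsilon\le8Lr^{-\kappa-2\gamma}.$$
By (8), there is a time $t_0$ such that the next $2Ln$ rounds have $\sum\mathbb E\Lambda_i\le4Ln\varepsilon$. By Markov's inequality, these rounds have $\sum\Lambda_i\le\delta$ with probability at least $1/2$.

Independently of the run, choose $m_1,\dots,m_L$ independently and uniformly from $\{n+1,\dots,2n\}$. Put $t_j=t_{j-1}+m_j$. Let $v_j$ be the count vector of the outputs in rounds $t_{j-1}+1,\dots,t_j$. By exactness, $v_1,\dots,v_L$ are independent.

Toss counts are integers and each $\Lambda_i\ge0$. So, with probability at least $1/2$,
$$\big\|v_j\cdot\alpha-\varphi(s_{t_{j-1}})+\varphi(s_{t_j})\big\|\le\delta\qquad\text{for all }j\le L.\tag{9}$$

We next bound the probability of one such approximation for a fixed real θ. For small ε we have $2\delta<(4r)^{-\kappa-\gamma}$. Applying (6) to differences shows that at most one $v\in B_r$ satisfies $\|v\cdot\alpha-\theta\|\le\delta$.

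By Stirling's formula, the largest atom of a multinomial distribution with $m$ trials and parameter $p$ is $O(m^{-(k-1)/2})$. Since $v_j$ determines $m_j$, every atom of $v_j$ has probability $O(n^{-1}n^{-(k-1)/2})=O(n^{-\kappa})$. Together with (5), this gives
$$\sup_\theta\Pr\big(\|v_j\cdot\alpha-\theta\|\le\delta\big)\le Cn^{-\kappa},$$
where $C$ does not depend on ε or on the sampler.

The states in (9) may be correlated with the $v_j$, so we take a union bound over all $S^{L+1}$ possible tuples of states. For each fixed tuple, the $L$ conditions are independent. Hence
$$\tfrac12\le S^{L+1}(Cn^{-\kappa})^L.$$
It follows that
$$\liminf_{\varepsilon\to0}\frac{\log S_p(\varepsilon)}{\log(1/\varepsilon)}\ge\frac L{L+1}\cdot\frac{\kappa(1-\gamma)}{\kappa+1+\gamma}.$$
Let $L\to\infty$ and $\gamma\to0$. With Lemma 2 and Section 5.2, this proves Theorem 3. ∎

## 6. What remains open

For unrestricted samplers accepting all finitely supported distributions, the optimal number of states lies between $1/\varepsilon$ [DS2] and $O(\varepsilon^{-1}\log(1/\varepsilon))$. Theorem 2 shows that the logarithmic factor is necessary for recyclers. We do not know whether it is necessary in general.

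Our improvements concern space and entropy. We do not improve running time: the implementation in Section 3 scans the support at each level of the descent, whereas [DS1, DHS] can use binary search.
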